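\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\trace}{\operatorname{trace}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\rn}{\mathbb R}
\newcommand{\cn}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\K}{\mathcal K}
\newcommand{\Ol}{\mathcal O}
\newcommand{\Hor}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\newcommand{\Un}[1]{\mathbf{U}(#1)}
\newcommand{\SU}[1]{\mathbf{SU}(#1)}
\newcommand{\Sp}[1]{\mathbf{Sp}(#1)}
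\newcommand{\Spin}[1]{\mathbf{Spin}(#1)}
\newcommand{\Gtwo}{\mathbf{G}_2}

\begin{document}

\title{Harmonic morphisms and holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Riemannian holonomy groups that force the local
existence of complex valued harmonic morphisms. An irreducible
holonomy group does so if and only if it is not transitive on
oriented two-planes. In particular, every quaternionic K\"ahler
manifold carries local solutions, whereas a generic metric with
holonomy $\Gtwo$ or $\Spin 7$ carries none. For each group on
Berger's list we find all the submersive local solutions for a
generic metric with that holonomy. It follows that a stable harmonic
map from a generic compact K\"ahler manifold to a complex projective
space is holomorphic or anti-holomorphic.
\end{abstract}

\maketitle

\section{Introduction}

One of the few general sources of minimal submanifolds of codimension
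two is a theorem of Baird and Eells \cite{Bai-Eel}: the regular
fibres of a harmonic morphism $\phi:(M,g)\to\cn$ are minimal. Such a
map is one complex function subject to two complex equations. Whether
there are non-constant solutions, even near a single point, therefore
depends on the metric $g$. Deciding this is the basic existence
problem of the subject, for which the standard reference is
\cite{Bai-Woo-book}.

There are two main hypotheses under which solutions are known to
exist. The first is that $g$ is K\"ahler, for then every holomorphic
function is a harmonic morphism. The second is symmetry. Gudmundsson
and Svensson stated the next result as a conjecture in their work
\cite{Gud-Sve-1} on the Grassmannians. They later established it in
all but one dual pair of cases, and Burstall completed the proof.

\begin{theorem}\cite{Gud-Sve-2,Bur}\label{theo:symmetric}
Every irreducible Riemannian symmetric space of dimension at least
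two carries non-constant, locally defined, complex valued harmonic
morphisms. On the spaces of non-compact type there are globally
defined ones.
\end{theorem}

This has recently been extended to the isotropy irreducible
homogeneous spaces by Gudmundsson and Munn \cite{Gud-Mun}. In the
negative direction, Baird and Wood \cite{Bai-Woo-1} found curvature
obstructions in dimension three, and Wood \cite{Woo} solved the local
problem for Einstein four-manifolds. In higher dimensions Nordstr\"om
obtained obstructions for special kinds of solutions, namely the
left-invariant ones \cite{Nor-1} and those with totally geodesic
fibres \cite{Nor-2}.

The K\"ahler condition is a condition on the holonomy group. So is
local symmetry in higher rank, since by Berger's theorem \cite{Ber} a
locally irreducible manifold is locally symmetric as soon as its
holonomy is not transitive on the unit sphere. Let us say that a
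holonomy group $H$ \emph{forces existence} if every Riemannian
manifold with restricted holonomy group $H$ carries a submersive
complex valued harmonic morphism near each of its points. The two
positive results are then partial answers to one question.

\begin{problem}
Which holonomy groups force existence?
\end{problem}

In this paper we give the complete answer. It is a transitivity
condition like Berger's, with two-planes in place of unit vectors.

\begin{theorem}\label{theo:main}
Let $H\subset\SO m$, $m\ge 2$, be the restricted holonomy group of a
locally irreducible Riemannian manifold. Then the following are
equivalent:
\begin{enumerate}
\item[i.] $H$ forces existence,
\item[ii.] $H$ is not transitive on the oriented two-planes of $\rn^m$,
\item[iii.] $H$ is none of the groups $\SO m$ with $m\ge 3$,
$\Gtwo\subset\SO 7$ and $\Spin 7\subset\SO 8$.
\end{enumerate}
If these conditions fail, then there is a real analytic manifold with
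holonomy $H$ on which every locally defined harmonic morphism to a
surface is locally constant.
\end{theorem}

The reducible holonomy groups are treated in Theorem
\ref{theo:reducible}. The new positive case in Theorem
\ref{theo:main} is the following one, which needs neither a parallel
complex structure nor any isometries.

\begin{theorem}\label{theo:qk}
Near each point of a quaternionic K\"ahler manifold of dimension
$4n\ge 8$ there is a submersion to $\cn^{2n-1}$ whose components form
an orthogonal harmonic family.
\end{theorem}

The negative half is part of a more precise statement. To each group
$H$ we attach a non-zero curvature invariant $\Theta_H$, polynomial
in the curvature tensor and its first $m(m+3)$ covariant derivatives.
We call a manifold with holonomy contained in $H$ \emph{generic} if
$\Theta_H$ is non-zero on a dense subset. For a real analytic metric
it is enough that this happens at one point.

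\begin{theorem}\label{theo:generic}
For each of the groups $H$ below there exist generic real analytic
manifolds with holonomy equal to $H$. Let $\phi$ be a complex valued
harmonic morphism on a connected open subset of any generic manifold.
\begin{enumerate}
\item[i.] If $H=\Un n$, $n\ge 2$, or $H=\SU n$, $n\ge 3$, then $\phi$
is holomorphic or anti-holomorphic.
\item[ii.] If $H=\SO m$, $m\ge 3$, or $H=\Gtwo$ or $H=\Spin 7$, then
$\phi$ is constant.
\item[iii.] If $H=\Sp n$, $n\ge 1$, or $H=\Sp n\Sp 1$, $n\ge 2$, and
$\phi$ is submersive, then $\phi$ is induced by a holomorphic
function on a complex hypersurface of the twistor space which is
constant along the characteristics of that hypersurface.
\end{enumerate}
Conversely, all the functions described here are harmonic morphisms.
\end{theorem}

The first case answers, for generic metrics, the classical question
of whether stable harmonic maps from a compact K\"ahler manifold to a
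complex projective space must be holomorphic or anti-holomorphic.

\begin{corollary}\label{coro:stable}
Let $M$ be a compact K\"ahler manifold of complex dimension at least
two. The generic metrics form a residual subset of each K\"ahler
class. For such a metric, every stable harmonic map from $M$ to an
irreducible Hermitian symmetric space of compact type is holomorphic
or anti-holomorphic. In particular, a homotopy class of such maps
contains a smooth energy minimizer if and only if it contains a
holomorphic or an anti-holomorphic map.
\end{corollary}

The obstruction is found in the same way for all groups. The Hessian
of a harmonic morphism satisfies a Riccati equation along its complex
gradient. This is a complex form of the optical equations of general
relativity \cite{Sac}, and its trace is the Ricci curvature condition
underlying \cite{Bai-Woo-1,Woo,Nor-2}. Repeated differentiation gives
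infinitely many equations for the two-jet of the map. We test their
independence on the curvature jets of complex plane waves with
holonomy in $H$. This reduces the problem to linear algebra with the
elements of rank two in the complexified holonomy algebra.

Theorem \ref{theo:qk} is modelled on Wood's four-dimensional
construction \cite{Woo} and uses the compatible complex structures
studied in \cite{Ale-Mar-Pon}. Other twistorial constructions in
higher dimensions can be found in \cite{Sim-Sve}, and for maps with
one-dimensional fibres from quaternionic K\"ahler manifolds in
\cite{Pan}.

The symmetric case of Theorem \ref{theo:main} is quoted from Theorem
\ref{theo:symmetric}. Our examples with exceptional holonomy are
local, and we do not decide whether the known compact ones are
generic. All manifolds below are connected and, unless analyticity is
mentioned, all objects are of class $C^\infty$. For the standard
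facts about holonomy groups we rely on Chapters 10 and 14 of
\cite{Bes}.

\section{Harmonic Morphisms}

A map between Riemannian manifolds is a \emph{harmonic morphism} if
it pulls back local harmonic functions to harmonic functions. Let
$(M,g)$ be a Riemannian manifold with Laplacian $\tau$. We extend all
tensors and the Levi-Civita connection complex linearly, write
$\ip{\cdot}{\cdot}$ for the bilinear extension of $g$, and put
$\kappa(\phi,\psi)=\ip{\grad\phi}{\grad\psi}$.

\begin{theorem}\cite{Fug,Ish}
A function $\phi:(M,g)\to\cn$ is a harmonic morphism if and only if
$\tau(\phi)=0$ and $\kappa(\phi,\phi)=0$.
\end{theorem}

Isothermal coordinates reduce the local study of harmonic morphisms
to an arbitrary surface to this case. Following \cite{Gud-Sve-1}, we
call a set of complex valued functions an \emph{orthogonal harmonic
family} if $\tau(\phi)=0$ and $\kappa(\phi,\psi)=0$ for all its
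members $\phi,\psi$.

Our sign convention for the curvature is
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Given a function $\phi$,
we introduce the complex vector field $v$ and the symmetric
endomorphisms $A,R_0,R_1,\dots$ of $T^\cn M$ by
$$v=\grad\phi,\qquad AX=\nabla_Xv,\qquad
R_jX=(\nabla^j_{v,\dots,v}R)(X,v)v.$$
Thus $\trace A=\tau(\phi)$ and $\trace R_0=\Ric(v,v)$.

\begin{lemma}\label{lemm:riccati}
If $\kappa(\phi,\phi)=0$, then
$$\nabla_vv=0,\qquad \nabla_vA=-A^2-R_0,\qquad \nabla_vR_j=R_{j+1}.$$
\end{lemma}

\begin{proof}
The symmetry of $A$ gives $2\ip{Av}X=2\ip{\nabla_Xv}v=X\ip vv=0$.
This is the first identity, and the third follows from it. For the
second we compute
\begin{align*}
(\nabla_vA)X&=\nabla_v\nabla_Xv-\nabla_{\nabla_vX}v\\
&=R(v,X)v+\nabla_X\nabla_vv-\nabla_{\nabla_Xv}v=-R_0X-A^2X.\qedhere
\end{align*}
\end{proof}

Now regard $A,R_0,R_1,\dots$ as non-commuting variables. Let $D$ be
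the derivation of the algebra of polynomials in these variables which
is given by
$$DA=-A^2-R_0,\qquad DR_j=R_{j+1}.$$
By induction on $j\ge 0$ we have
\begin{equation}\label{equa:leading}
D^{j+1}A=-R_j+\cdots,\qquad D^{j+1}(A^2)=-AR_j-R_jA+\cdots,
\end{equation}
where the dots stand for polynomials in $A,R_0,\dots,R_{j-1}$.

\begin{proposition}\label{prop:traces}
Let $\phi$ be a complex valued harmonic morphism. Then
$\trace D^{j+1}A=0$ for all $j\ge 0$. On any open set where
$\Ric(v,v)=0$ we also have $\trace D^{j+1}(A^2)=0$ for all $j\ge 0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemm:riccati}, the derivation $D$ becomes $\nabla_v$
when the polynomials are evaluated. The first claim is obtained by
differentiating $\trace A=0$ along $v$. For $j=0$ it reads
$\trace A^2=-\Ric(v,v)$, and differentiating this gives the second.
\end{proof}

\section{The Holonomy Groups}

We now describe the curvature jets of metrics with given holonomy.
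Let $V=\rn^m$ and let $H$ be a compact connected subgroup of $\SO m$
with Lie algebra $\h$. By an \emph{$H$-manifold} we mean a Riemannian
$m$-manifold together with a principal $H$-bundle of orthonormal
frames which is preserved by parallel transport. These frames are
called \emph{adapted}. A manifold with restricted holonomy contained
in $H$ is locally an $H$-manifold.

By Berger's theorem \cite{Ber,Bes}, a locally irreducible manifold of
dimension $m\ge 3$ is either locally symmetric or its restricted
holonomy group is one of
\begin{equation}\label{equa:berger}
\begin{gathered}
\SO m,\quad \Un n\ (n\ge 2),\quad \SU n\ (n\ge 3),\\
\Sp n\ (n\ge 1),\quad \Sp n\Sp 1\ (n\ge 2),\quad \Gtwo,\quad \Spin 7.
\end{gathered}
\end{equation}
Here $m=2n$ for the unitary groups, $m=4n$ for the symplectic ones,
and $m=7,8$ for the last two. For all groups on this list except
$\SO m$ and $\Un n$, an $H$-manifold is Einstein, so that
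$\Ric(v,v)=0$ whenever $\ip vv=0$. For $\Gtwo$ and $\Spin 7$ it is
Ricci-flat.

Let $\K_0\subset\Lambda^2V^*\otimes\h$ be the space of tensors
satisfying the first Bianchi identity. For $j\ge 1$ let
$\K_j\subset S^jV^*\otimes\K_0$ consist of those $r$ for which the
cyclic sum of
$$r(w_1,\dots,w_{j-1},a)(b,c)$$
over $a,b,c$ vanishes. In an adapted frame at a point of an
$H$-manifold, $\nabla^jR$ is an element of
$(V^*)^{\otimes j}\otimes\K_0$. We denote its orthogonal projection
to $\K_j$ by $r_j$ and call $(r_0,\dots,r_k)$ the \emph{curvature
$k$-jet} in that frame.

\begin{lemma}\label{lemm:jets}
There are polynomial maps $P_j$, depending only on $H$, such that on
every $H$-manifold
$$\nabla^jR=r_j+P_j(r_0,\dots,r_{j-1}).$$
\end{lemma}

\begin{proof}
We have $P_0=0$. For $j\ge 1$ the space $\K_j$ is the kernel of a
linear map $L_j$ on $(V^*)^{\otimes j}\otimes\K_0$, whose components
are the above cyclic sum and the skew-symmetrizations in adjacent
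factors $V^*$. On $\nabla^jR$ the cyclic sum vanishes by the second
Bianchi identity. The Ricci identity and its derivatives express the
other components as universal quadratic polynomials in
$R,\dots,\nabla^{j-2}R$. Since $\nabla^jR-r_j$ is a fixed linear
function of $L_j(\nabla^jR)$, the claim follows by induction.
\end{proof}

For the groups \eqref{equa:berger} the curvature jets satisfy no
further constraints. Bryant has shown that in each case the tableau
$\K_1\subset V^*\otimes\K_0$ is involutive and that the torsion of
the structure equations vanishes, see \cite[\S 1.6]{Bry-2} and
\cite{Bry-1}. The next result is stated in \cite{Bry-2} for $k=1$. It
holds for every $k$ by the Cartan--K\"ahler theorem, because the
prolongations of an involutive system are involutive
\cite[Ch.~VI]{BCG} and the prolongations of the tableau $\K_1$ are
the spaces $\K_j$.

\begin{theorem}\cite{Bry-1,Bry-2}\label{theo:bryant}
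Let $H$ be one of the groups \eqref{equa:berger}. Then every element
of $\K_0\oplus\dots\oplus\K_k$ is the curvature $k$-jet of a real
analytic $H$-manifold in some adapted frame. Furthermore, there is an
element $r_0\in\K_0$ whose values generate the Lie algebra $\h$.
\end{theorem}

We return to an arbitrary $H$. Let $\Ol$ be the set of elements of
$\h^\cn$ which have rank two as endomorphisms of $V^\cn$. This set is
$H$-invariant, so it defines a set of endomorphisms of $T_x^\cn M$ at
each point of an $H$-manifold. Any $X\in\Ol$ can be written as
$$X=\zeta\wedge\eta:w\mapsto\ip\zeta w\eta-\ip\eta w\zeta,$$
where $\zeta$ may be chosen to be any non-zero vector in its image.
For $r\in(V^*)^{\otimes j}\otimes\K_0$ and $v\in V^\cn$ we denote by
$r[v]$ the endomorphism $w\mapsto r(v,\dots,v)(w,v)v$ of $V^\cn$.

\begin{lemma}\label{lemm:waves}
Let $v\in V^\cn$ and let $S$ be an endomorphism of $V^\cn$ such that
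$\ip{SXv}{Xv}\neq 0$ for some $X\in\Ol$. Then, for every $j\ge 0$,
the real linear function
$$\K_j\to\cn,\qquad r\mapsto\trace(S\circ r[v])$$
is not identically zero.
\end{lemma}

\begin{proof}
It is enough to show this for the complex linear extension to
$\K_j\otimes\cn$. Since $Xv\neq 0$ and $X$ is skew-symmetric, $v$ is
not orthogonal to the image of $X$. Hence we can write
$X=\zeta\wedge\eta$ with $\ip\zeta v\neq 0$. Consider the plane wave
tensor
$$r(w_1,\dots,w_j)(a,b)=\ip\zeta{w_1}\cdots\ip\zeta{w_j}\,\ip{Xa}b\,X.$$
It has values in $\h^\cn$ and is symmetric in the $w_i$. The two
Bianchi identities for $r$ follow from $X\wedge X=0$ and
$\zeta\wedge X=0$, where $X$ is viewed as a two-form. So
$r\in\K_j\otimes\cn$. Now $r[v]w=-\ip\zeta v^j\ip w{Xv}Xv$, and
therefore
\[
\trace(S\circ r[v])=-\ip\zeta v^j\ip{SXv}{Xv}\neq 0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemm:span}
If $H$ is $\SU n$ with $n\ge 2$, $\Gtwo$ or $\Spin 7$, then $\Ol$
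spans $\h^\cn$.
\end{lemma}

\begin{proof}
Each of these groups contains a copy of $\SU 2$ which acts in the
standard way on a subspace $\rn^4=\cn^2$ and trivially on its
orthogonal complement. As a representation of this subgroup, $V^\cn$
is the sum of two copies of $\cn^2$ and a trivial summand. A non-zero
nilpotent element of $\mathfrak{sl}_2(\cn)$ therefore lies in $\Ol$.
The span of $\Ol$ is thus a non-zero ideal of the simple Lie algebra
$\h^\cn$.
\end{proof}

\section{The Obstruction}

Here we construct the invariant $\Theta_H$ for an arbitrary compact
connected subgroup $H$ of $\SO m$. We fix
$$k=m(m+3),\qquad \K=\K_0\oplus\dots\oplus\K_k.$$
An $H$-invariant polynomial on $\K$, evaluated on the curvature
$k$-jet, defines a function on every $H$-manifold. We use the same
symbol for both.

\begin{theorem}\label{theo:obstruction}
There is a non-zero $H$-invariant polynomial $\Theta_H$ on $\K$ with
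the following property. Let $\phi:W\to\cn$ be a harmonic morphism on
an open subset of an $H$-manifold on which $\Theta_H$ has no zeros.
Then, at every point of $W$,
\begin{enumerate}
\item[(a)] $\ip{Xv}{Xv}=0$ for all $X\in\Ol$.
\end{enumerate}
If moreover $\Ric(v,v)=0$ on $W$, then also
\begin{enumerate}
\item[(b)] $\ip{AXv}{Xv}=0$ for all $X\in\Ol$,
\item[(c)] $\ip{Xv}{Yv}=0$ for all $X,Y\in\Ol$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal P$ be the space of pairs $(v,A)$, where $v\in V^\cn$
and $A$ is a symmetric endomorphism of $V^\cn$. Its real dimension is
$2m+m(m+1)=k$. For $r\in\K$ and $(v,A)\in\mathcal P$ we evaluate the
polynomials \eqref{equa:leading}, for $0\le j\le k$, by substituting
$$R_j=\bigl(r_j+P_j(r_0,\dots,r_{j-1})\bigr)[v].$$
Define three subsets of $\K\times\mathcal P$ by the following
conditions, in which $j$ runs from $0$ to $k$.
\begin{enumerate}
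\item[$B_1$:] $\ip{Xv}{Xv}\neq 0$ for some $X\in\Ol$, and
$\trace D^{j+1}A=0$ for all $j$.
\item[$B_2$:] $\ip{AXv}{Xv}\neq 0$ for some $X\in\Ol$, and
$\trace D^{j+1}(A^2)=0$ for all $j$.
\item[$B_3$:] $\ip{Xv}{Yv}\neq 0$ for some $X,Y\in\Ol$, and
$\ip{(D^{j+1}A)Y'v}{Y'v}=0$ for all $j$ and all $Y'\in\Ol$.
\end{enumerate}
These sets are semi-algebraic by the Tarski--Seidenberg theorem. For
this and the elementary dimension theory used below, see \cite{BCR}.

Fix $i$ and a pair $(v,A)$ over which the fibre of
$B_i\to\mathcal P$ is non-empty. Choose $X$, and for $i=3$ also $Y$,
as in the first condition defining $B_i$. For $i=1,2,3$ let $S$ be
the identity, the map $2A$ and the map $w\mapsto\ip{Yv}wYv$,
respectively. In each case $\ip{SXv}{Xv}\neq 0$. By
\eqref{equa:leading}, every $r$ in the fibre satisfies equations of
the form
$$\trace(S\circ r_j[v])=f_j(r_0,\dots,r_{j-1}),\qquad j=0,\dots,k,$$
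with polynomials $f_j$ depending on the data just fixed. According to
Lemma \ref{lemm:waves}, once $r_0,\dots,r_{j-1}$ are given, the
$j$-th equation confines $r_j$ to a proper affine subspace of $\K_j$.
The fibre thus has dimension at most $\dim\K-(k+1)$, and so
$$\dim B_i\le\dim\K-(k+1)+\dim\mathcal P=\dim\K-1.$$
The projection of $B_1\cup B_2\cup B_3$ to $\K$ is therefore a
semi-algebraic set of positive codimension. Hence it lies in the zero
set of a non-zero real polynomial $p$. We define
$$\Theta_H(r)=\int_Hp(h\cdot r)^2\,dh.$$
This is a non-zero $H$-invariant polynomial.

Let now $\phi:W\to\cn$ be as in the statement and let $x\in W$. Since
$\Theta_H(x)\neq 0$, there is an adapted frame at $x$ in which the
curvature jet $r$ satisfies $p(r)\neq 0$. In this frame the triple
$(r,v,A)$ lies in none of the sets $B_i$. By Lemma \ref{lemm:jets},
the endomorphisms $R_j$ substituted above are those of Section 2.
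Proposition \ref{prop:traces} shows that the equations defining $B_1$
hold, so (a) holds at $x$. If $\Ric(v,v)=0$ on $W$, then the
equations defining $B_2$ hold as well, and this gives (b).

To prove (c) we differentiate (b), which is now known on the whole of
$W$. Extend an element $Y\in\Ol$ at $x$ to a neighbourhood by
parallel transport along the geodesics from $x$. The extension has
values in $\Ol$. For $l\ge 1$ it satisfies
$\nabla^l_{w,\dots,w}Y=0$ at $x$ for all real vectors $w$, and hence
for all complex ones. As $\nabla_vv=0$, we get $(\nabla_v)^lY=0$ at
$x$. Differentiating the identity $\ip{AYv}{Yv}=0$ along $v$ a total
of $j+1$ times, we obtain
$$\ip{(D^{j+1}A)Yv}{Yv}=0\quad\text{at }x.$$
These are the equations defining $B_3$, so (c) holds at $x$.
\end{proof}

\begin{definition}
For each $H$ we fix a polynomial $\Theta_H$ as in Theorem
\ref{theo:obstruction}. An $H$-manifold is said to be \emph{generic}
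if the function $\Theta_H$ is non-zero on a dense subset.
\end{definition}

The next result is the first assertion of Theorem \ref{theo:generic}.

\begin{proposition}\label{prop:generic}
For each group $H$ on the list \eqref{equa:berger} there is a generic
real analytic $H$-manifold with holonomy equal to $H$.
\end{proposition}

\begin{proof}
The jets $r\in\K$ for which the values of $r_0$ generate $\h$ form an
open set, which is non-empty by Theorem \ref{theo:bryant}. Choose one
of them with $\Theta_H(r)\neq 0$ and realize it on a real analytic
$H$-manifold. The holonomy algebra contains the values of the
curvature, so it equals $\h$. The function $\Theta_H$ is real
analytic and not identically zero, so it is non-zero on a dense set.
\end{proof}

\section{The complex cases}

Let $H$ be $\Un n$ or $\SU n$, so that $V^\cn=V^{1,0}\oplus V^{0,1}$
with both summands isotropic. It is classical that holomorphic and
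anti-holomorphic functions on a K\"ahler manifold are harmonic
morphisms. We show that in general there are no others, which is part
i of Theorem \ref{theo:generic}.

\begin{proposition}\label{prop:complex}
Let $H=\Un n$ with $n\ge 2$, or $H=\SU n$ with $n\ge 3$. Then every
harmonic morphism $\phi:U\to\cn$ on a connected open subset of a
generic $H$-manifold is holomorphic or anti-holomorphic.
\end{proposition}

\begin{proof}
Decompose $v=v'+v''$ according to type. We claim that $v'=0$ or
$v''=0$ at each point where $\Theta_H\neq 0$.

Let $H=\Un n$. For non-zero $a\in V^{1,0}$ and $b\in V^{0,1}$ the
element $X=a\wedge b$ lies in $\Ol$, and
$$\ip{Xv}{Xv}=-2\ip a{v''}\ip b{v'}\ip ab.$$
By (a) this polynomial in $(a,b)$ vanishes, so one of its factors
does. This proves the claim.

Let $H=\SU n$ and suppose that $v'$ and $v''$ are both non-zero.
Since $\ip{v'}{v''}=\frac12\ip vv=0$ and $n\ge 3$, there is a basis
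$e_1,\dots,e_n$ of $V^{1,0}$ with $e_1=v'$ and $\ip{e_3}{v''}=1$. Let
$X\in\h^\cn=\mathfrak{sl}(V^{1,0})$ map $e_1$ to $e_2$, $e_2$ to
$e_3$ and the other basis vectors to zero. Then
$$\ip{Xv}{Xv}=2\ip{Xv'}{Xv''}=-2\ip{X^2v'}{v''}=-2.$$
But (c) and Lemma \ref{lemm:span} say that $\h^\cn v$ is isotropic.
This contradiction proves the claim.

By continuity $v$ is of pure type at every point of $U$. If $\phi$ is
not constant, then near a point where $v\neq 0$ one of the forms
$\partial\phi$ and $\bar\partial\phi$ vanishes identically. On a
K\"ahler manifold the Hodge Laplacian commutes with $\partial$ and
$\bar\partial$, so it annihilates both forms. By unique continuation
\cite{Aro}, the form in question vanishes on all of $U$.
\end{proof}

For Corollary \ref{coro:stable} we need a theorem of Burns, Burstall,
de Bartolomeis and Rawnsley, see also \cite{Lou}. A harmonic map is
called \emph{stable} if the second variation of its energy is
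non-negative.

\begin{theorem}\cite{BBBR}\label{theo:bbbr}
Let $f$ be a stable harmonic map from a compact Riemannian manifold
to an irreducible Hermitian symmetric space of compact type. Then its
components $f^a$ in local holomorphic coordinates satisfy
$\kappa(f^a,f^b)=0$ for all $a,b$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{coro:stable}]
The metrics in the class of a K\"ahler form $\omega$ are parametrized
by the open set of those $u\in C^\infty(M)/\rn$ for which
$\omega+i\partial\bar\partial u$ is positive. Fix $x\in M$ and
holomorphic coordinates around it. The value $\Theta_{\Un n}(x)$ is a
real analytic function of the $(k+4)$-jet at $x$ of a local K\"ahler
potential. This function is defined on the convex open set of jets
with positive Levi form, and by Theorem \ref{theo:bryant} it is not
identically zero. It is therefore non-zero on an open dense set of
jets. Any small change of the jet is produced by a small change of
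$u$, so the condition $\Theta_{\Un n}(x)\neq 0$ is open and dense.
Letting $x$ run through a countable dense subset of $M$, we see that
the generic metrics are residual.

Let $f$ be a stable harmonic map for a generic metric, and let $U$ be
a connected open set which $f$ maps into a holomorphic chart. As the
target is K\"ahler, the harmonic map equation reads
$$\tau(f^a)+\sum_{b,c}(\Gamma^a_{bc}\circ f)\,\kappa(f^b,f^c)=0.$$
By Theorem \ref{theo:bbbr} the $f^a$ form an orthogonal harmonic
family on $U$. Each of their linear combinations is then holomorphic
or anti-holomorphic, by Proposition \ref{prop:complex}. A vector
space is not the union of two proper subspaces, so $f|_U$ is
holomorphic or anti-holomorphic. Unique continuation, applied as
above along chains of such sets $U$, shows that the same alternative
holds on all of $M$.

Finally, a smooth minimizer in a homotopy class is a stable harmonic
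map. Conversely, holomorphic and anti-holomorphic maps between
compact K\"ahler manifolds minimize the energy in their homotopy
classes \cite{Lic}.
\end{proof}

\begin{remark}
Some condition on the metric is needed in Corollary
\ref{coro:stable}. For the product metric on $\cn P^1\times\cn P^1$,
compose the Segre embedding with complex conjugation in one factor.
The result is holomorphic for another parallel complex structure and
hence stable, but it is neither holomorphic nor anti-holomorphic for
the given one.
\end{remark}

\section{The real and exceptional cases}

The groups $\SO m$ with $m\ge 3$, $\Gtwo$ and $\Spin 7$ are
transitive on orthonormal pairs of vectors, and hence on oriented
two-planes. The map $(a,b)\mapsto\cn(a+ib)$ identifies the space of
oriented two-planes with the complex quadric $Q$ of isotropic lines
in $V^\cn$. In the next lemma $v$ need not be isotropic. This will be
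useful for the reducible holonomy groups.

\begin{lemma}\label{lemm:transitive}
Let $v\in V^\cn$ be non-zero.
\begin{enumerate}
\item[i.] If $H=\SO m$ with $m\ge 3$, then $\ip{Xv}{Xv}\neq 0$ for
some $X\in\Ol$.
\item[ii.] If $H=\Gtwo$ or $H=\Spin 7$, then $\ip{Xv}{Yv}\neq 0$ for
some $X,Y\in\Ol$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hyperplane $v^\perp$ has dimension $m-1>m/2$, so it contains a
non-isotropic vector $\eta$. Choose $\zeta$ with $\ip\zeta v=1$. Then
$X=\zeta\wedge\eta$ has rank two and $Xv=\eta$. This proves i.

For ii it is enough, by Lemma \ref{lemm:span}, to show that
$\h^\cn v$ is not isotropic. Suppose first that $\ip vv=0$. Since $H$
is transitive on $Q$, the space $\h^\cn v$ projects onto the tangent
space $v^\perp/\cn v$ of $Q$. On this non-zero quotient the bilinear
form is non-degenerate, so $\h^\cn v$ is not isotropic. Suppose next
that $\ip vv\neq 0$, and let $\{X_i\}$ be an orthonormal basis of
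$\h$. As $V$ is irreducible, $\sum_iX_i^2$ is a negative multiple of
the identity. Hence $\sum_i\ip{X_iv}{X_iv}\neq 0$.
\end{proof}

We can now prove part ii of Theorem \ref{theo:generic}.

\begin{proposition}\label{prop:real}
Let $H$ be $\SO m$ with $m\ge 3$, $\Gtwo$ or $\Spin 7$. Then every
harmonic morphism $\phi:U\to\cn$ on a connected open subset of a
generic $H$-manifold is constant.
\end{proposition}

\begin{proof}
Apply (a) of Theorem \ref{theo:obstruction} in the first case, and
(c) in the other two, where the metric is Ricci-flat. By Lemma
\ref{lemm:transitive}, the gradient of $\phi$ vanishes on the dense
subset of $U$ where $\Theta_H\neq 0$.
\end{proof}

\section{The quaternionic cases}

Let $M$ be an $H$-manifold, where $H=\Sp n$ with $n\ge 1$, or
$H=\Sp n\Sp 1$ with $n\ge 2$. Each tangent space then carries a
two-sphere of compatible orthogonal complex structures. These spheres
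form a parallel bundle $\pi:Z\to M$, the \emph{twistor space}. We
complete a point $J\in Z_x$ to an anti-commuting triple $J,K,L=JK$ in
$Z_x$ and put
$$\Omega(X,Y)=\ip{KX}Y+i\ip{LX}Y,\qquad X,Y\in T_xM.$$
This is a complex symplectic form on $(T_xM,J)$, which is determined
by $J$ up to a non-zero factor.

The tangent space $T_JZ$ is the sum of the horizontal space
$\Hor_J\cong T_xM$ and the vertical space spanned by $K$ and $L$. It
has a complex structure which acts as $J$ on the first summand and as
left multiplication by $J$ on the second. In particular,
$d\pi:T_JZ\to(T_xM,J)$ is complex linear. We need the following
facts, see also \cite[Ch.~14]{Bes}.

\begin{theorem}\cite{AHS,Sal}\label{theo:twistor}
This almost complex structure makes $Z$ a complex manifold of
dimension $2n+1$. If the scalar curvature of $M$ vanishes, then $M$
is locally hyperk\"ahler. Otherwise $\Hor$ is a holomorphic contact
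distribution, and for a local holomorphic contact form $\theta$ the
restriction of $d\theta$ to $\Hor_J$ is a non-zero multiple of
$\Omega$.
\end{theorem}

\begin{definition}
Let $\Sigma$ be a complex hypersurface in $Z$. At a point where
$T\Sigma\neq\Hor$, the intersection $T\Sigma\cap\Hor$ is a complex
hyperplane of $\Hor$. Its $\Omega$-orthogonal complement is a complex
line contained in it, which we call the \emph{characteristic line} of
$\Sigma$.
\end{definition}

Let $J:U\to Z$ be a section over an open subset of $M$. Locally we
choose $K$ and $L$ as above and write
$$\nabla_XJ=a(X)K+b(X)L,\qquad\alpha=a+ib.$$
The image $J(U)$ is a complex hypersurface if and only if $dJ$ is
complex linear, that is $\nabla_{JX}J=J\nabla_XJ$. This is equivalent
to $\alpha(JX)=i\alpha(X)$, in other words to $\alpha$ being of type
$(1,0)$. If a function $\phi:U\to\cn$ satisfies
$d\phi\circ J=i\,d\phi$, then covariant differentiation gives
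\begin{equation}\label{equa:hessian}
\nabla d\phi(X,JY)+d\phi((\nabla_XJ)Y)=i\,\nabla d\phi(X,Y).
\end{equation}

\begin{proposition}\label{prop:twistorial}
Let $J:U\to Z$ be a section whose image is a complex hypersurface
$\Sigma$, and let $F:\Sigma\to\cn$ be holomorphic. Then
$\phi=F\circ J$ is a harmonic morphism if and only if $dF$ vanishes
on all characteristic lines of $\Sigma$. The harmonic morphisms
obtained in this way from a fixed $\Sigma$ form an orthogonal
harmonic family.
\end{proposition}

\begin{proof}
For every holomorphic $F$ we have $d\phi\circ J=i\,d\phi$. The
gradients of all these functions thus lie in the isotropic bundle
$T^{0,1}_JM$, so $\kappa$ vanishes on any two of them. It remains to
compute $\tau(\phi)$.

Write $a=\ip T\cdot$ for a real vector field $T$. As $\alpha$ is of
type $(1,0)$, we have $b=-a\circ J=\ip{JT}\cdot$. For a local
orthonormal frame $\{e_l\}$ it follows that
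$$\sum_l(\nabla_{e_l}J)e_l=KT+LJT=2KT.$$
The trace of the first term of \eqref{equa:hessian} is zero, because
the Hessian is symmetric and $J$ is skew-symmetric. Hence
\begin{equation}\label{equa:tension}
i\,\tau(\phi)=2\,d\phi(KT).
\end{equation}
The field $T$ vanishes exactly where $T\Sigma=\Hor$, and there
$\tau(\phi)=0$. At the other points $T\Sigma\cap\Hor$ projects onto
the kernel of $\alpha$ in $TM$. Since
$$\Omega(KT,Y)=-\ip TY-i\ip{JT}Y=-\alpha(Y),$$
the characteristic line projects onto the $J$-complex line spanned by
$KT$. The statement now follows from \eqref{equa:tension}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:qk}]
If the scalar curvature vanishes, then $M$ is locally K\"ahler and we
can use holomorphic coordinates. Otherwise take a point $J_0\in Z$
over the given point. Choose a complex hyperplane of $T_{J_0}Z$ which
is transverse to the fibre of $\pi$ and different from $\Hor$, and a
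small complex hypersurface $\Sigma$ tangent to it. Then $\Sigma$ is
the image of a local section $J$, and $T\Sigma\neq\Hor$ at all of its
points.

By Theorem \ref{theo:twistor}, the characteristic line is the radical
of the restriction of $d\theta$ to $T\Sigma\cap\ker\theta$. So these
lines form a holomorphic line field on the complex $2n$-dimensional
manifold $\Sigma$. Near $J_0$ this field has holomorphic first
integrals $F_1,\dots,F_{2n-1}$ with independent differentials. By
Proposition \ref{prop:twistorial}, the functions $F_l\circ J$ are as
required.
\end{proof}

Together with Proposition \ref{prop:twistorial}, the next result is
part iii of Theorem \ref{theo:generic}.

\begin{proposition}\label{prop:quaternionic}
If $M$ is generic, then every submersive harmonic morphism
$\phi:U\to\cn$ on an open subset of $M$ is of the form described in
Proposition \ref{prop:twistorial}.
\end{proposition}

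\begin{proof}
We use the standard description $V^\cn=E\otimes\cn^2$, where
$(E,\omega)$ is the defining representation of $\Sp n$ and
$$\ip{e\otimes h}{e'\otimes h'}=\omega(e,e')\det(h,h').$$
The compatible complex structures correspond bijectively to the lines
$\cn h$ in $\cn^2$, the $(0,1)$-space being $E\otimes h$. For each
non-zero $f\in E$ the map
$$X_f:e\otimes h\mapsto\omega(f,e)\,f\otimes h$$
is an element of $\mathfrak{sp}(n)^\cn$ of rank two, so it belongs to
$\Ol$. As $M$ is Einstein, (b) and (c) of Theorem
\ref{theo:obstruction} hold on the dense open subset $W$ of $U$ where
$\Theta_H\neq 0$.

Write $X_fv=f\otimes u(f)$. The linear map $u:E\to\cn^2$ has the same
rank as the tensor $v$. On $W$, condition (c) says that
$$\omega(f,f')\det(u(f),u(f'))=0\quad\text{for all } f,f'\in E.$$
The first factor is a non-zero polynomial, so the second vanishes
identically and $u$ has rank at most one. By continuity this is true
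on all of $U$. As $v$ has no zeros, at each point $v=e\otimes h$ with
a uniquely determined line $\cn h$. This defines a smooth section
$J:U\to Z$ with $v\in T^{0,1}_JM$, that is $d\phi\circ J=i\,d\phi$.

On $W$, condition (b) now reads
$$\omega(f,e)^2\,\nabla d\phi(f\otimes h,f\otimes h)=0
\quad\text{for all } f\in E.$$
Hence the Hessian of $\phi$ vanishes on
$T^{0,1}_JM\times T^{0,1}_JM$, first over $W$ and then by continuity
over $U$. For $X,Y\in T^{0,1}_JM$ we have $JY=-iY$ and $LY=iKY$, so
\eqref{equa:hessian} becomes
$$\alpha(X)\,d\phi(KY)=2i\,\nabla d\phi(X,Y)=0.$$
Since $K$ maps $T^{0,1}_JM$ onto $T^{1,0}_JM$, we can choose $Y$ with
$d\phi(KY)\neq 0$. Thus $\alpha$ is of type $(1,0)$ and $\Sigma=J(U)$
is a complex hypersurface. The function $F=\phi\circ\pi$ is
holomorphic on $\Sigma$. By Proposition \ref{prop:twistorial}, its
differential vanishes on the characteristic lines.
\end{proof}

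\begin{remark}
The number $2n-1$ in Theorem \ref{theo:qk} is optimal. Let $M$ be
generic with non-zero scalar curvature, and suppose that an
orthogonal harmonic family contains $2n$ functions with independent
differentials. Their linear combinations are harmonic morphisms, so
their gradients span a space of decomposable tensors in
$E\otimes\cn^2$. As its dimension is $2n>2$, this space is of the
form $E\otimes h$. All the functions therefore come from the same
hypersurface $\Sigma$, and \eqref{equa:tension} gives $T=0$. Then
$\Sigma$ is everywhere tangent to the contact distribution, which is
impossible.
\end{remark}

\section{The Criterion}

It remains to assemble the cases.

\begin{proof}[Proof of Theorem \ref{theo:main}]
If $m=2$, then $H=\SO 2$ and all three conditions hold, the first by
the existence of isothermal coordinates. Let $m\ge 3$.

The groups listed in iii are transitive on oriented two-planes, so ii
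implies iii. Conversely, suppose that $H$ is transitive on them. If
$H$ is the holonomy group of a locally symmetric space, then that
space has constant non-zero curvature and $H=\SO m$. Otherwise $H$ is
on the list \eqref{equa:berger}. The groups $\Un n$, $\SU n$ and
$\Sp n$ preserve the set of complex lines, and $\Sp n\Sp 1$ preserves
the set of two-planes contained in a quaternionic line. These are
non-empty proper sets of two-planes. Hence $H$ is $\SO m$, $\Gtwo$ or
$\Spin 7$. This shows that ii and iii are equivalent.

Assume iii. By Berger's theorem, a manifold with restricted holonomy
$H$ is locally symmetric, locally K\"ahler or locally quaternionic
K\"ahler. In the first case we use Theorem \ref{theo:symmetric}. A
non-constant harmonic morphism is submersive somewhere, and by
homogeneity this point can be moved to any other. In the second case
we use a holomorphic coordinate, and in the third Theorem
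\ref{theo:qk}. So i holds.

If iii fails, then Propositions \ref{prop:generic} and
\ref{prop:real} give a real analytic manifold with holonomy $H$ and
without non-constant local solutions. In particular i fails.
\end{proof}

Finally, let $H$ be an arbitrary restricted holonomy group. By the de
Rham decomposition,
$$V=V_0\oplus V_1\oplus\dots\oplus V_s,\qquad H=H_1\times\dots\times H_s.$$
Here $H$ acts trivially on $V_0$, and $H_i$ is an irreducible
holonomy group on $V_i$ which acts trivially on the other summands.

\begin{theorem}\label{theo:reducible}
The group $H$ forces existence if and only if $\dim V_0\ge 2$ or some
factor $H_i$ is not transitive on the oriented two-planes of $V_i$.
\end{theorem}

\begin{proof}
A manifold with restricted holonomy $H$ is locally a Riemannian
product, and the projections onto its factors are harmonic morphisms.
If the condition holds, then one factor carries local submersive
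solutions, either trivially or by Theorem \ref{theo:main}. Hence so
does the product.

Suppose that the condition fails. Then $\dim V_0\le 1$ and each $H_i$
is $\mathbf{SO}(V_i)$ with $\dim V_i\ge 3$, $\Gtwo$ or $\Spin 7$. By
the Bianchi identities, each space $\K_j$ for $H$ is the direct sum
of the corresponding spaces for the $H_i$. Taking Riemannian
products, we see that Theorem \ref{theo:bryant}, and with it
Proposition \ref{prop:generic}, holds for $H$. So there is a generic
$H$-manifold with holonomy $H$.

Let $\phi$ be a local complex valued harmonic morphism on this
manifold, and decompose its gradient as $v=v_0+\dots+v_s$. We work on
the dense open set where $\Theta_H\neq 0$. The set $\Ol$ contains the
elements of rank two of every $\h_i^\cn$. By (a) and Lemma
\ref{lemm:transitive}, we have $v_i=0$ whenever
$H_i=\mathbf{SO}(V_i)$. The remaining factors are Ricci-flat, so
$\Ric(v,v)=0$. Then (c) and Lemma \ref{lemm:transitive} give $v_i=0$
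for all $i\ge 1$. Thus $v=v_0$ is an isotropic vector in a
non-degenerate space of dimension at most one, so $v=0$. Hence $\phi$
is locally constant.
\end{proof}

\end{document}
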